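\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Ka}{K\"{a}hler}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Torus Criterion for Vaisman Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

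\begin{document}

\begin{abstract}
Istrati proved that a compact LCK manifold carries a Vaisman metric as soon as some compact torus of biholomorphisms is not purely real. We give a simpler proof. By Liouville's theorem, a non-zero vector field $X$ lying in the Lie algebra of the torus together with $JX$ has no zeros. A one-line argument then shows that every invariant LCK metric in which $X$ has length one is Vaisman. We also give short, self-contained proofs of the two accompanying criteria for LCK metrics with positive potential.
\end{abstract}
\maketitle

\section*{Introduction}

A Hermitian metric $g$ on a complex manifold $(M,J)$ is \textit{locally conformally \Ka} (LCK) when its fundamental form satisfies $d\Omega=\theta\wedge\Omega$ with $\theta$ closed. One calls $\theta$ the Lee form and $\tau=[\theta]\in H^1(M,\RR)$ a Lee class of $(M,J)$. Let $\hat M_\tau$ be the smallest covering on which $\theta$ has a primitive $\varphi$. The form $\e^{-\varphi}\Omega$ is \Ka\ there. All our manifolds are connected. As in \cite{is19}, the four statements of this introduction concern manifolds which admit no \Ka\ metric, so that Lee classes are non-zero.

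Two kinds of LCK metrics will concern us. The metric is \textit{Vaisman} if $\theta$ is parallel for the Levi-Civita connection. It has a \textit{positive potential} if $\e^{-\varphi}\Omega=dd^c(\e^{-\varphi}u)$ for a positive function $u$ on $M$. The existence of both can be detected by compact tori $\TT\subset\Aut(M,J)$. We regard the Lie algebra $\Lt$ of such a torus as a space of real holomorphic vector fields.

\begin{definition}[\cite{is19}]
The torus $\TT$ is \textit{purely real} when $\Lt\cap J\Lt=0$. It is \textit{vertical} for a class $\tau$ when its action does not lift to an action of $\TT$ on $\hat M_\tau$.
\end{definition}

Our purpose is to simplify the proof of the main theorem of \cite{is19} and of its corollary.

\begin{theorem}[Istrati]\label{thA}
Suppose that a compact complex manifold $(M,J)$ carries an LCK metric, and that some compact torus $\TT\subset\Aut(M,J)$ is not purely real. Then $(M,J)$ carries a Vaisman metric. It can be chosen $\TT$-invariant, with the same Lee class as the given metric.
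\end{theorem}

\begin{corollary}[Istrati]\label{corB}
If a compact complex manifold $(M,J)$ carries an LCK metric, then $\dim_\RR(\Lt\cap J\Lt)\leq 2$ for every compact torus $\TT\subset\Aut(M,J)$.
\end{corollary}

When $\TT$ preserves the conformal class of the metric, Theorem~\ref{thA} is due to Kamishima and Ornea \cite{ko}, who exhibit the universal covering as a \Ka\ cone. A recent argument of that type is in \cite[Section~5.1]{li}. Istrati \cite[Proposition~4.1]{is19} works on $M$ itself, with an invariant metric and a field $0\neq X\in\Lt\cap J\Lt$. She first excludes the case $\theta(X)=\theta(JX)=0$, using that $d_\theta=d-\theta\wedge\cdot$ is injective on functions when $\theta$ is not exact. She then changes $X$ so that $\theta(X)=1$ and $\theta(JX)=0$, and divides the metric by $\norm X^2$. Finally she finds a $d_\theta$-primitive of the new fundamental form and identifies it with $-J\theta$. The theorem also appears as \cite[Theorem~35.16]{ov24}, whose proof we have not consulted.

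The argument closest to ours is that of Pan and Sheng \cite[Lemma~2.1]{ps}. They assume that a Vaisman metric already exists and take for $X$ its Lee field. In that setting they condense Istrati's computations into a formula for $d\norm X^2$, from which they read off both that $\theta(X)\neq0$ and the Lee form of the rescaled metric. Together with Istrati's choice of $X$ and the injectivity of $d_\theta$, their computation would also prove Theorem~\ref{thA}. This is the shortest earlier route that we know.

In \cite{is19}, one learns that $X$ has no zeros only after studying the values of $\theta$ on $\Lt$. Our observation is that this fact has nothing to do with the LCK equation: it follows from Liouville's theorem. So we can make $\norm X=1$ first, for any non-zero $X\in\Lt\cap J\Lt$. What remains of the earlier computations is the line
\[
\theta(V)=d\Omega(X,JX,V)=V\big(\norm X^2\big)=0\qquad\text{for } V\perp X,JX,
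\]
which says that the Lee vector field lies in the plane of $X$ and $JX$. There is no case to exclude, no special choice of $X$ and no operator $d_\theta$, and the non-exactness of $\theta$ is not used. We keep three ingredients of the earlier proofs: the averaging procedure described in \cite{ov12}, the conformal factor $\norm X^{-2}$, and the fact that a closed form dual to a Killing field is parallel.

The other two existence criteria of \cite{is19} concern potentials.

\begin{theorem}[Ornea--Verbitsky \cite{ov12,ov17}]\label{thC}
Let $\tau$ be a Lee class of a compact complex manifold $(M,J)$. If some circle in $\Aut(M,J)$ is vertical for $\tau$, then $\tau$ is the Lee class of an LCK metric with positive potential.
\end{theorem}

\begin{theorem}[Istrati]\label{thD}
If an $n$-dimensional compact torus acts effectively by biholomorphisms on a compact complex $n$-fold, then every Lee class is that of an LCK metric with positive potential.
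\end{theorem}

For these two we shorten the known arguments. Theorem~\ref{thC} comes from an identity of \cite{ov12} by a single integration, without the auxiliary differential equation of \cite{is19}. Theorem~\ref{thD} is deduced from Theorem~\ref{thC} alone, whereas the original proof also relies on the theorem of \cite{is17} that toric LCK manifolds admit Vaisman metrics.

Sections~\ref{secLCK} and~\ref{secVaisman} contain the whole proof of Theorem~\ref{thA} and Corollary~\ref{corB}. Theorems~\ref{thC} and~\ref{thD} are proved in Sections~\ref{secPot} and~\ref{secMax}.

\section{Invariant LCK metrics}\label{secLCK}

We write $\Omega=g(J\cdot,\cdot)$ and call $(\Omega,\theta)$ an LCK structure. Its \textit{Lee vector field} $B$ is defined by $g(B,\cdot)=\theta$. For any real function $h$, the pair $(\e^h\Omega,\theta+dh)$ is again an LCK structure. Fix a compact torus $\TT\subset\Aut(M,J)$. The following lemma is standard, see \cite[Section~2.1]{ov12}.

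\begin{lemma}\label{average}
Every Lee class is that of a $\TT$-invariant LCK structure.
\end{lemma}

\begin{proof}
Let $(\Omega,\theta)$ be an LCK structure and let $\bar\theta=\int_\TT a^*\theta\,da$, for the Haar probability measure. As $\TT$ is connected, $\bar\theta$ and $\theta$ have the same periods, so $\bar\theta=\theta+dh$. Each $a^*(\e^h\Omega)$ is a positive $(1,1)$-form solving the linear equation $d\alpha=\bar\theta\wedge\alpha$. Hence so is their average over $a\in\TT$.
\end{proof}

For $X\in\Lt$, the contraction $\iota_X$ sends invariant forms to invariant forms, because $\TT$ is abelian. On such forms, Cartan's formula says that $\iota_Xd=-d\iota_X$. Apply this once to $\theta$ and twice to $\Omega$. For an invariant LCK structure and $X,Y\in\Lt$, we get:
\begin{equation}\label{cartan}
\theta(X)\ \text{is constant},\qquad d\Omega(X,Y,\cdot)=d\big(\Omega(X,Y)\big).
\end{equation}
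The second identity is well known. In the language of \cite{ms}, it says that $\Omega(X,Y)$ is a multi-moment map for $d\Omega$.

\section{Existence of Vaisman metrics}\label{secVaisman}

Theorem~\ref{thA} and its corollary both follow from the next statement, in which $M$ need not be compact and $\theta$ may be exact.

\begin{proposition}\label{main}
Let $(\Omega,\theta)$ be a $\TT$-invariant LCK structure and let $0\neq X\in\Lt\cap J\Lt$. Then $X$ has no zeros, and the metric $g/\norm X^2$ has parallel Lee form. Its Lee vector field is $\theta(X)X+\theta(JX)JX$.
\end{proposition}

\begin{proof}
Both $X$ and $JX$ lie in $\Lt$. For $q\in M$, the curve
\[
c_q:\CC\to M,\qquad c_q(s+it)=\exp(sX+tJX)\cdot q,
\]
is holomorphic, since $\partial_tc_q=J\partial_sc_q$. Suppose that $X_p=0$. The isometries $\exp(sX+tJX)$ then fix $p$, so $c_q$ stays at constant distance from $p$. For $q$ near $p$, it thus lies in a bounded coordinate chart. By Liouville's theorem it is constant, so $X_q=0$. The zero set of $X$ is therefore open and closed, and hence empty.

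The function $\norm X^2$ is $\TT$-invariant. Dividing the metric by it keeps the structure invariant and does not change $\theta(X)$ or $\theta(JX)$. So we may assume that $\Omega(X,JX)=\norm X^2=1$. If a tangent vector $V$ is orthogonal to $X$ and $JX$, then $\Omega(X,V)=\Omega(JX,V)=0$, and \eqref{cartan} gives
\[
\theta(V)=(\theta\wedge\Omega)(X,JX,V)=d\Omega(X,JX,V)=V(1)=0.
\]
As $X$ and $JX$ are orthonormal, this means that $B=\theta(X)X+\theta(JX)JX$. The coefficients are constant by \eqref{cartan}, so $B$ lies in $\Lt$ and is a Killing field. Thus $\nabla\theta$ is skew-symmetric. It is also symmetric, since $d\theta=0$, so it vanishes.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thA}}]
Apply Proposition~\ref{main} to the structure given by Lemma~\ref{average}. Neither step changes the Lee class.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{corB}}]
Take an invariant LCK structure. If $\dim_\RR(\Lt\cap J\Lt)>2$, the two linear equations $\theta(X)=\theta(JX)=0$ have a non-zero solution in $\Lt\cap J\Lt$. By Proposition~\ref{main}, the metric $g/\norm X^2$ then has zero Lee vector field. So it is \Ka, which was excluded.
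\end{proof}

\begin{remark}
The more precise statement \cite[Proposition~4.1]{is19} follows as well. If $\TT$ preserves the conformal class of the given metric, then both the averaging and the rescaling stay in that class, so the class contains a Vaisman metric. Its Lee vector field $B$ is a non-zero element of $\Lt\cap J\Lt$, so $B$ and $JB$ span this space by Corollary~\ref{corB}.
\end{remark}

\section{Existence of positive potentials}\label{secPot}

From now on $M$ is compact. Fix a Lee class $\tau\neq0$ and let $\Gamma$ be the deck group of $\hat M=\hat M_\tau$. Forms and vector fields on $M$ keep their names when lifted to $\hat M$. Lifted vector fields are complete, and their flows commute with $\Gamma$. If $\theta\in\tau$ and $\theta=d\varphi$ on $\hat M$, then $\gamma\mapsto\gamma^*\varphi-\varphi$ embeds $\Gamma$ in $\RR$ as a non-zero subgroup.

Let $D$ generate a circle in $\Aut(M,J)$, with minimal period one, and let $\theta\in\tau$ be invariant under it. The time-one flow of $D$ on $\hat M$ is a deck transformation $\gamma$ with $\gamma^*\varphi-\varphi=\theta(D)$. Hence the circle is vertical exactly when the constant $\theta(D)$ is non-zero (compare \cite[Section~3]{is19}).

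Identity \eqref{ov} below is due to Ornea and Verbitsky, and so is the idea of integrating it against a weight \cite[Sections~2.2 and~2.3]{ov12}. They use $1+\cos t$ over a full period. We use $\sin t$ over half a period, which leaves only two boundary terms.

\begin{proof}[\textbf{Proof of Theorem~\ref{thC}}]
By Lemma~\ref{average}, take an LCK structure $(\Omega,\theta)$ with $\theta\in\tau$, invariant under the circle. Let $C$ be the multiple of the generator for which $\theta(C)=1$. On $\hat M$, put
\[
\omega=\e^{-\varphi}\Omega,\qquad \eta=\iota_C\omega,\qquad f=\omega(C,JC)>0.
\]
Our conventions are $J\alpha=-\alpha\circ J$ on one-forms and $d^cf=Jdf$. Then $\iota_{JC}\omega=J\eta$ and $d\eta=\LL_C\omega=-\omega$, so Cartan's formula gives
\[
\LL_{JC}\omega=dJ\eta,\qquad \LL_{JC}\eta=df-J\eta.
\]
Apply $dJ$ to the second equation. Since $JC$ is holomorphic, $\LL_{JC}$ commutes with $dJ$, and we obtain
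\begin{equation}\label{ov}
dd^cf=\LL_{JC}^2\omega+\omega.
\end{equation}
Let $\Phi_t$ be the flow of $JC$, let $\omega_t=\Phi_t^*\omega$, and define $\psi=\int_0^\pi\sin t\;\Phi_t^*f\,dt>0$. By \eqref{ov},
\[
dd^c\psi=\int_0^\pi\sin t\,(\ddot\omega_t+\omega_t)\,dt
=\Big[\sin t\;\dot\omega_t-\cos t\;\omega_t\Big]_0^\pi=\omega_\pi+\omega_0,
\]
which is a \Ka\ form. Each $\gamma\in\Gamma$ multiplies $\e^{-\varphi}$, $f$ and $\psi$ by the same constant. So $u=\e^\varphi\psi$ and $\Omega'=\e^\varphi dd^c\psi$ descend to $M$, and $(\Omega',\theta)$ is an LCK structure with positive potential $u$.
\end{proof}

\section{Torus actions of half dimension}\label{secMax}

By Theorem~\ref{thC}, all we need for Theorem~\ref{thD} is a vertical circle, and it does not have to lie in $\TT$. Such a circle already occurs in \cite{is17} and \cite[Section~5]{is19}, as a step towards a toric Vaisman metric. We construct it directly. The isotropy of the orbits, with which the construction starts, goes back to \cite{mmp}.

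\begin{proof}[\textbf{Proof of Theorem~\ref{thD}}]
Let $\TT$ be the torus, and let $(\Omega,\theta)$ be an invariant LCK structure with the given Lee class $\tau$. If $\theta$ does not vanish on $\Lt$, one of the circle factors of $\TT$ is vertical, and we are done. So assume that $\theta$ vanishes on $\Lt$.

For $X,Y\in\Lt$, the function $k=\Omega(X,Y)$ satisfies $dk=(\theta\wedge\Omega)(X,Y,\cdot)=k\theta$, by \eqref{cartan}. On $\hat M$ it is therefore a constant multiple of $\e^\varphi$. Since $k$ is $\Gamma$-invariant and $\e^\varphi$ is not, $k=0$. In other words, the fields of $\Lt$ are everywhere orthogonal to those of $J\Lt$.

Some point of $M$ has finite stabiliser in $\TT$. Indeed, an infinite stabiliser contains one of the countably many circle subgroups of $\TT$, each of these fixes a nowhere dense closed set, and Baire's theorem applies. At such a point, a basis $X_1,\dots,X_n$ of $\Lt$ is linearly independent over $\RR$, hence over $\CC$ by the orthogonality just proved. Let $U\subset\hat M$ be the set where these holomorphic fields are independent over $\CC$. It is the complement of a proper analytic subset, so it is dense and connected.

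The fields in $\mathfrak v=\Lt+J\Lt$ are holomorphic and commute with each other. Their time-one flows $\exp(v)$ define an action of the additive group $\mathfrak v$ on $\hat M$ which commutes with $\Gamma$. Both groups preserve $U$. The $\mathfrak v$-orbits in $U$ are open, so $U$ is a single orbit.

Choose $x\in U$ and $\gamma\in\Gamma$ with $\gamma\neq\id$. Then $\gamma x=\exp(v)x$ for some $v\in\mathfrak v$. The maps $\gamma$ and $\exp(v)$ commute with the action of $\mathfrak v$, so they agree on $U$, and by density on $\hat M$. Thus the time-one flow of $v$ is the identity on $M$ but not on $\hat M$. It follows that $v$ generates a vertical circle in $\Aut(M,J)$, and Theorem~\ref{thC} applies.
\end{proof}

\begin{remark}
When $\theta$ vanishes on $\Lt$, the proof in \cite{is19} gives even a Vaisman metric with Lee class $\tau$. This can be recovered from Theorem~\ref{thA}, in the manner of \cite[Theorem~35.25]{ov24}. Write $v=X+JY$ with $X,Y\in\Lt$. We have $Y\neq0$, because $\exp(X)$ preserves $\varphi$ and $\gamma$ does not. The circle generated by $v$ commutes with $\TT$, so together they generate a compact torus. Its Lie algebra contains $Y$ and $JY$, so it is not purely real.
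\end{remark}

\end{document}
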